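\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title[Negative pair correlation for the circular $\beta$-ensemble]{Negative pair correlation and the structure function for the circular $\beta$-ensemble in the bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the bulk limit of the circular $\beta$-ensemble, does a point at the origin lower the density at every other position? Explicit formulas show that it does for $\beta=1,2$, and Assiotis has recently found the answer at large separation for all $\beta$. We prove that it does at every separation for all $0<\beta\le2$, which is the optimal range. More strongly, the pair correlation is then given by a scale mixture of squared sine kernels, and the structure function is concave. The proof, like Forrester's evaluation of the Cauchy ensemble trace distribution, uses hypergeometric functions based on Jack polynomials. Continuing such a function in its number of variables leads to a birth and death process, to which a planar crossing argument applies. We also prove, for all $\beta>0$, the conjecture of Forrester, Jancovici and McAnally that the small wave number expansion of the structure function has polynomial coefficients.
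\end{abstract}
\maketitle

\section{Introduction}
\subsection{The bulk pair correlation and statement of its sign}
Throughout, $\beta>0$, $\lambda=\beta/2$ and $\alpha=2/\beta$. The circular $\beta$-ensemble is the law of $N$ points $z_j=e^{i\theta_j}$ whose angles have probability density function (PDF)
\begin{equation}\label{pdf}
\frac1{C_{N,\beta}}\prod_{1\le j<k\le N}|z_k-z_j|^\beta,\qquad C_{N,\beta}=(2\pi)^N\frac{\Gamma(1+\lambda N)}{\Gamma(1+\lambda)^N}.
\end{equation}
We write $\langle\cdot\rangle$ for the corresponding average. With $\theta_j\in[-\pi,\pi)$, the points $N\theta_j/2\pi$ converge in law to a stationary point process of unit density \cite{KS09}. This is the Sine$_\beta$ process, which is also the bulk limit of the Gaussian $\beta$-ensemble \cite{VV09,VV17}.

Let $\rho_2(r)$ be its pair correlation at separation $r$. Its structure measure $\mu$ is the Fourier transform of $\delta(r)+\rho_2(r)-1$, so that
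\begin{equation}\label{var}
{\rm Var}\sum_j f(r_j)=\int_{\mathbb R}|\hat f(\tau)|^2\,\mu(d\tau),\qquad \hat f(\tau)=\int_{\mathbb R}f(r)e^{-2\pi i r\tau}\,dr,
\end{equation}
where $\{r_j\}$ are the points of the process. The density $S(\tau)$ of $\mu$ is the structure function, also called the spectral form factor.

Every pair of points in (\ref{pdf}) repels. It does not follow that $\rho_2(r)\le1$ for all $r$, because the interaction is also transmitted through the points in between, and for large $\beta$ the configuration is close to a lattice. Our problem is to find the values of $\beta$ for which this inequality holds. It says that the numbers of points in disjoint sets are negatively correlated.

For $\beta=2$ the inequality is immediate from $\rho_2(r)=1-(\sin\pi r/\pi r)^2$, and for $\beta=1$ it follows from the Pfaffian formulas \cite[Ch.~7]{Fo10}. For general $\beta$, expressions for $\rho_2$ have been found by Qu and Valk\'o \cite{QV25}, by Assiotis and Najnudel \cite{AN26}, and by Li, Qu, Valk\'o and Vir\'ag \cite{LQVV26}. None of them displays the sign of $\rho_2-1$. Bounds on its decay are given in \cite{QV25,DM26}. The closest result to ours is due to Assiotis \cite{As26}, who proved that as $r\to\infty$
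\begin{equation}\label{assiotis}
\rho_2(r)-1=\begin{cases}-\dfrac1{\beta\pi^2r^2}+o(r^{-2}),&0<\beta<2,\\[3mm]
\dfrac{2\Gamma(1+2/\beta)^2}{(2\pi)^{4/\beta}}\,\dfrac{\cos2\pi r}{r^{4/\beta}}+o(r^{-4/\beta}),&\beta>2.\end{cases}
\end{equation}
So the inequality fails for $\beta>2$, and for $\beta<2$ it holds at large separation. To our knowledge it has been open at intermediate separations for general $\beta<2$. We deduce it from an exact formula.

\begin{theorem}\label{T1}
Let $0<\beta\le2$. There is a positive random variable $T$, with $\E T=\E T^2=\beta/2$, such that for all real $r$ and $\tau$
\begin{equation}\label{main}
\rho_2(r)=1-\frac2\beta\,\E\Big(\frac{\sin\pi rT}{\pi r}\Big)^2,\qquad S(\tau)=\frac2\beta\,\E\min(|\tau|,T).
\end{equation}
For $\beta=2$ we have $T=1$. For $\beta<2$ the variable $T$ has a PDF, and $\PP(T>\tau)$ is the hitting probability $\varphi_1(\tau)$ defined in (\ref{phi}) below.
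\end{theorem}

\begin{corollary}\label{C1}
The inequality $\rho_2(r)\le1$ holds for all $r$ if and only if $\beta\le2$. It is strict for $\beta<2$. Furthermore, for $0<\beta\le2$:
\begin{enumerate}
\item $0\le1-\rho_2(r)\le2/(\beta\pi^2r^2)$ for all $r\ne0$;
\item $S$ is nondecreasing and concave on $[0,\infty)$;
\item the variance $\Sigma_\beta^2(L)$ of the number of points in $[0,L]$ is concave in $L$, and $\Sigma^2_\beta(L)=(2/\beta)\,\E\,\Sigma_2^2(LT)$.
\end{enumerate}
\end{corollary}

\begin{remark}
1.~For $\beta=1$ the classical formula for $S$ gives
$$
\PP(T>\tau)=\begin{cases}1-\dfrac{\tau}{1+2\tau}-\dfrac12\log(1+2\tau),&0\le\tau\le1,\\[3mm]
\dfrac{2\tau}{4\tau^2-1}-\dfrac12\log\dfrac{2\tau+1}{2\tau-1},&\tau\ge1.\end{cases}
$$
2.~Applying the Riemann--Lebesgue lemma to (\ref{main}) recovers the first case of (\ref{assiotis}). We use (\ref{assiotis}) only for the ``only if'' part of Corollary \ref{C1}.\\
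3.~The variance of $T$ is $\lambda(1-\lambda)$. This shows directly why such a representation must end at $\beta=2$.\\
4.~We do not prove the corresponding inequality at finite $N$, nor negative association of higher order.
\end{remark}

The same calculation has a second application, given in \S\ref{S4}. Forrester, Jancovici and McAnally \cite{FJM01} studied the small $\tau$ expansion of $S$, starting from the exact results for rational $\beta$ \cite{Ha95}. They found a functional equation relating $\beta$ to $4/\beta$. They conjectured that the suitably normalised coefficient of order $j$ is a polynomial of degree $j$ in $\beta/2$, and computed these polynomials for $j\le9$; see also \cite{WF15}.

\begin{theorem}\label{T3}
Let $a_{0,0}=1$, and $a_{k,0}=a_{0,k}=0$ for $k\ge1$. For $k\ge1$, $j\ge0$ define polynomials in $\lambda$ by
\begin{equation}\label{arec}
a_{k,j+1}=(k-\lambda)(a_{k+1,j}-a_{k,j})+k(a_{k-1,j}-a_{k,j})+\frac{\lambda j}{k}\,a_{k,j},
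\end{equation}
and put $p_j(\lambda)=a_{1,j+1}/(j+1)!$. Then $p_j$ is monic of degree $j$, and $p_j(\lambda)=(-\lambda)^jp_j(1/\lambda)$. For every $\beta>0$ and $|\tau|<\min(1,\lambda)$,
\begin{equation}\label{series}
S(\tau)=\frac{|\tau|}{\lambda}\sum_{j=0}^\infty p_j(\lambda)\Big(\frac{|\tau|}{\lambda}\Big)^j,
\end{equation}
and the series converges.
\end{theorem}

\subsection{Relationship to a birth and death process and consequences}
For $0<\lambda<1$, let $(K_s)_{s\ge0}$ be the Markov process on $\{0,1,2,\dots\}$ with $K_0=1$ and jump rates
\begin{equation}\label{rates}
k\to k+1:\quad k(k-\lambda),\qquad\qquad k\to k-1:\quad k^2 .
\end{equation}
Its drift is $-\lambda k$. It is therefore a nonnegative supermartingale, it does not explode, and it is absorbed at $0$ almost surely. Define
\begin{equation}\label{A}
A=\lambda\int_0^\infty e^{-\lambda s}K_s\,ds .
\end{equation}

\begin{theorem}\label{T2}
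For $0<\beta<2$ the measure $\mu$ has the density $S(\tau)=\PP(A\le|\tau|)$.
\end{theorem}

Thus the structure function is a distribution function. It is concave exactly when $A$ has a nonincreasing PDF, and in that case Theorem \ref{T1} follows as in P\'olya's criterion for characteristic functions. The threshold $\beta=2$ is where the first birth rate, $1-\lambda$, changes sign.

Related structures have appeared before. Finite tridiagonal differential systems are standard in the theory of the Selberg integral \cite{FR12}. In \cite{QV25}, $\rho_2$ is written as an infinite linear combination of the components of an infinite such system. In \cite{LQVV26} a random walk representation of moments of the Sine$_\beta$ phase is used to prove analyticity in $\beta$. What is needed here is a system in which one component already determines $S$, and whose rates admit the change of measure in Proposition \ref{P5}.

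\subsection{Overview of the strategy of Forrester for the Cauchy trace, and of ours}
Our use of Jack polynomials parallels \cite{Fo22}. That work studies the statistic $\sum_j\cot(\theta_j/2)$ for (\ref{pdf}) weighted by $\prod_j|1-z_j|^{2\delta}$, which is the trace in the Cauchy $\beta$-ensemble. Kadell's integral, continued in its parameters, turns the generating function of this statistic into a hypergeometric function based on Jack polynomials. That function is rewritten so that $N$ is only a parameter and the number of variables is set by an exponent. Results for integer exponents are then extended by analyticity.

Conditioning (\ref{pdf}) to have a point at $1$ produces the same weighted ensemble, with $\delta=\lambda$. Call its points $y_j$. The pair correlation is encoded in the mean of $\sum_jy_j/(1-ty_j)$. Up to an affine change, this is the Cauchy trace with its pole moved off the unit circle.

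In \S\ref{S2} we extract this mean from a hypergeometric function with one variable equal to $w$ and $\nu$ variables equal to $t$, continued to $\nu=-1$. Continuation in a number of variables is familiar from the replica method \cite{GK01}. Here it is rigorous, because each Taylor coefficient is a polynomial in $\nu$. The partial differential equation of the hypergeometric function then becomes the backward equation of a birth and death process. In \S\ref{S3}, monotonicity of the PDF of $A$ is obtained from the fact that certain paths in the plane must cross, a principle going back to Karlin and McGregor \cite{KM59}; see also \cite{Fom01}. In \S\ref{S4} we use, as does \cite{Fo22}, the conjugation of partitions.

\section{Transforming the structure function}\label{S2}
\subsection{Passing to the bulk limit}
Define
\begin{equation}\label{muN}
c_N(m)=\Big\langle\Big|\sum_{j=1}^Nz_j^m\Big|^2\Big\rangle,\qquad \mu_N=\frac1{N^2}\sum_{m\ne0}c_N(m)\,\delta_{m/N}.
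\end{equation}

\begin{proposition}\label{P1}
For all $\beta>0$, $\mu_N\to\mu$ vaguely.
\end{proposition}

\begin{proof}
We first bound the correlation functions; compare \cite{AN26}. In the variables $r_j=N\theta_j/2\pi$, the $k$-point function of (\ref{pdf}) is
$$
\Big(\frac{2\pi}N\Big)^k\frac{N!}{(N-k)!}\,\frac{C_{N-k,\beta}}{C_{N,\beta}}\prod_{1\le i<j\le k}|z_i-z_j|^\beta\;\Big\langle\prod_{i=1}^k\prod_{l=1}^{N-k}|z_i-z_l'|^\beta\Big\rangle_{N-k},
$$
where the $z_l'$ form an ensemble of size $N-k$. The ratio of normalisations is $O(N^{-k\lambda})$. For bounded $r_j$, the product over $i<j$ is $O(N^{-k(k-1)\lambda})$. By H\"older's inequality, rotation invariance and the Morris integral \cite[Ch.~4]{Fo10}, the average is at most
$$
\Big\langle\prod_{l=1}^{N-k}|1-z_l'|^{2k\lambda}\Big\rangle_{N-k}=\prod_{j=0}^{N-k-1}\frac{\Gamma(1+j\lambda)\Gamma(1+j\lambda+2k\lambda)}{\Gamma(1+j\lambda+k\lambda)^2}=O(N^{k^2\lambda}).
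$$
The three exponents sum to zero. Hence the number of points in a fixed interval has all its moments bounded uniformly in $N$. Together with convergence in law, this shows that for $f\in C_c^\infty(\mathbb R)$ the variance of $\sum_jf(r_j)$ tends to (\ref{var}).

For large $N$, Poisson summation and rotation invariance show that this variance equals $\int|\hat f|^2d\mu_N$. Fix $f$ with $|\hat f|\ge1$ on $[-1,1]$, and apply this identity to $f(r)e^{2\pi i\tau_0r}$. We find that $\mu_N([\tau_0-1,\tau_0+1])$ is bounded uniformly in $N$ and $\tau_0$. So $\{\mu_N\}$ is vaguely precompact, and each limit point is a tempered measure satisfying (\ref{var}) for all $f\in C_c^\infty(\mathbb R)$. This identifies it as $\mu$.
\end{proof}

\subsection{Continuing a hypergeometric function in its number of variables}
From now on $N\ge2$, and we put
$$
n=N-1,\qquad \ell=1+\lambda n,\qquad y_j=z_j/z_N .
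$$
Thus $y_N=1$, and the angles of $y_1,\dots,y_n$ have PDF proportional to
\begin{equation}\label{palm}
\prod_{j=1}^n|1-y_j|^{2\lambda}\prod_{1\le j<k\le n}|y_k-y_j|^{2\lambda}.
\end{equation}
By exchangeability of the $z_j$,
\begin{equation}\label{cy}
c_N(m)=N\Big\langle\sum_{j=1}^Ny_j^m\Big\rangle .
\end{equation}

Let $C_\kappa^{(\alpha)}$ be the Jack polynomials, normalised by $\sum_{|\kappa|=p}C^{(\alpha)}_\kappa(x)=(\sum_ix_i)^p$. Let $[a]_\kappa=\prod_i(a-(i-1)/\alpha)_{\kappa_i}$, and
$$
{}_2F_1^{(\alpha)}(a,b;c;t_1,\dots,t_M)=\sum_\kappa\frac{[a]_\kappa[b]_\kappa}{[c]_\kappa}\,\frac{C^{(\alpha)}_\kappa(t_1,\dots,t_M)}{|\kappa|!}.
$$
We need three known results, all of which can be found in \cite[Ch.~12 and 13]{Fo10}. The first is the Cauchy identity
\begin{equation}\label{cauchy}
\prod_{l=1}^M\prod_{j=1}^n(1-t_ly_j)^{-\lambda}=\sum_\kappa\frac{[\lambda n]_\kappa}{|\kappa|!}\,\frac{C^{(\alpha)}_\kappa(t_1,\dots,t_M)\,C^{(\alpha)}_\kappa(y_1,\dots,y_n)}{C^{(\alpha)}_\kappa((1)^n)},
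\end{equation}
where $\kappa$ has at most $n$ parts. The second is the circular form of Kadell's integral \cite{Kad97}, which for the weight (\ref{palm}) reads
\begin{equation}\label{kadell}
\big\langle C^{(\alpha)}_\kappa(y_1,\dots,y_n)\big\rangle=C^{(\alpha)}_\kappa((1)^n)\,\frac{[-\lambda]_\kappa}{[\ell]_\kappa}.
\end{equation}
The third is Kaneko's equation \cite{Kan93}. If none of $c-(i-1)\lambda$, $1\le i\le M$, is a nonpositive integer, then $F={}_2F_1^{(\alpha)}(a,b;c;t_1,\dots,t_M)$ satisfies
\begin{multline}\label{kaneko}
t_1(1-t_1)\partial_1^2F+\big[c-(M-1)\lambda-(a+b+1-(M-1)\lambda)t_1\big]\partial_1F-abF\\
+\lambda\sum_{l=2}^M\frac{t_1(1-t_1)\partial_1F-t_l(1-t_l)\partial_lF}{t_1-t_l}=0 .
\end{multline}

\begin{proposition}\label{P2}
For $|w|,|t|<1$ let
\begin{equation}\label{Psi}
\Psi(w,t)=\Big\langle\prod_{j=1}^n(1-wy_j)^{-\lambda}(1-ty_j)^{\lambda}\Big\rangle .
\end{equation}
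Then, with subscripts denoting partial derivatives,
\begin{equation}\label{pde}
w(1-w)\Psi_{ww}+(\ell+\lambda-\ell w)\Psi_w+\lambda^2n\Psi=\lambda\,\frac{w(1-w)\Psi_w+t(1-t)\Psi_t}{w-t}.
\end{equation}
\end{proposition}

\begin{proof}
For complex $\nu$ let $\Psi^{(\nu)}=\langle\prod_{j=1}^n(1-wy_j)^{-\lambda}(1-ty_j)^{-\nu\lambda}\rangle$. When $\nu$ is a positive integer, (\ref{cauchy}) and (\ref{kadell}) give
$$
\Psi^{(\nu)}={}_2F_1^{(\alpha)}\big(\lambda n,-\lambda;\ell;w,(t)^\nu\big),
$$
where $(t)^\nu$ means $t$ repeated $\nu$ times. Only partitions with at most $n$ parts contribute, and for these $[\ell]_\kappa>0$. So (\ref{kaneko}) holds at $c=\ell$, by continuity from generic $c$. Setting $t_1=w$ and $t_2=\dots=t_{\nu+1}=t$ in it, we obtain
\begin{multline*}
(w-t)\Big\{w(1-w)\Psi^{(\nu)}_{ww}+\big[\ell-\nu\lambda-(\ell-\lambda-\nu\lambda)w\big]\Psi^{(\nu)}_w+\lambda^2n\Psi^{(\nu)}\Big\}\\
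+\lambda\Big\{\nu w(1-w)\Psi^{(\nu)}_w-t(1-t)\Psi_t^{(\nu)}\Big\}=0 .
\end{multline*}
Each Taylor coefficient of the left hand side in $(w,t)$ is a polynomial in $\nu$, and it vanishes at the positive integers. The identity therefore holds for all $\nu$. The case $\nu=-1$ is (\ref{pde}).
\end{proof}

\subsection{A differential-difference system}
Suppose that $\lambda$ is not an integer. Define functions $q_k(t)$, analytic for $|t|<1$, by the expansion about $\xi=0$
\begin{equation}\label{Phi}
\Phi(\xi,t):=(1-\xi)^\lambda\,\Psi\Big(\frac{t-\xi}{1-\xi},t\Big)=\sum_{k=0}^\infty\frac{(-\lambda)_k}{k!}\,q_k(t)\,\xi^k .
\end{equation}

\begin{proposition}\label{P3}
We have $q_0=1$ and
\begin{equation}\label{q1}
q_1(t)=(1-t)\sum_{m=1}^\infty\frac{c_N(m)}N\,t^{m-1}.
\end{equation}
For $k\ge1$,
\begin{equation}\label{ode}
\frac{\lambda t(1-t)}k\,q_k'+t(k-\lambda)(q_{k+1}-q_k)+k(q_{k-1}-q_k)-\lambda n(1-t)q_k=0 .
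\end{equation}
\end{proposition}

\begin{proof}
Put $w=(t-\xi)/(1-\xi)$. Then $1-\xi=(1-t)/(1-w)$, so $\Phi$ is the average (\ref{Psi}) with the factor for $y_N=1$ included. Hence $\Phi(0,t)=1$ and
$$
\Phi_\xi(0,t)=-\lambda(1-t)\Big\langle\sum_{j=1}^N\frac{y_j}{1-ty_j}\Big\rangle .
$$
With (\ref{cy}), this gives (\ref{q1}).

We change variables in (\ref{pde}) in two steps. First let $u=(w-t)/(1-t)$ and $\eta=t/(1-t)$. In the variables $(u,t)$,
$$
(u+\eta)(1-u)\Psi_{uu}+\big[(\ell-\lambda)(1-u)+\lambda(1+\eta)\big]\Psi_u+\lambda^2n\Psi=\frac{\lambda t}u\Psi_t .
$$
Substituting $\Psi=(1-u)^\lambda\Phi$ and using $\ell=1+\lambda n$ gives
$$
(u+\eta)(1-u)\Phi_{uu}+\big[(\ell+\lambda)(1-u)-\lambda(1+\eta)\big]\Phi_u-\frac{\lambda(1+\eta)}{1-u}\Phi=\frac{\lambda t}u\Phi_t .
$$
Next, $u=-\xi/(1-\xi)$, so $\partial_u=-(1-\xi)^2\partial_\xi$ and $u+\eta=(1+\eta)(t-\xi)/(1-\xi)$. After division by $(1+\eta)(1-\xi)$ the equation becomes
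$$
(t-\xi)\big[(1-\xi)\Phi_{\xi\xi}-2\Phi_\xi\big]+\big[\lambda(1-\xi)-(\ell+\lambda)(1-t)\big]\Phi_\xi-\lambda\Phi=-\frac{\lambda t(1-t)}\xi\Phi_t .
$$
Write $\Phi=\sum_k\phi_k\xi^k$. The coefficient of $\xi^{k-1}$, divided by $k$, is
$$
t(k+1)\phi_{k+1}+(k-1-\lambda)\phi_{k-1}-\big[k+\lambda n+t(k-\lambda-\lambda n)\big]\phi_k=-\frac{\lambda t(1-t)}k\,\phi_k' .
$$
Putting $\phi_k=(-\lambda)_kq_k/k!$ gives (\ref{ode}).
\end{proof}

\subsection{Solving the system for $\beta<2$}
The system (\ref{ode}) is infinite, so a growth condition in $k$ is needed to single out our solution. It will come from the analyticity of (\ref{Phi}).

\begin{proposition}\label{P4}
Let $0<\lambda<1$ and $0<t_0<1$. Let $(X_t)_{t_0\le t<1}$ be the Markov process on $\{0,1,2,\dots\}$ with $X_{t_0}=1$ and jump rates at time $t$ given by
\begin{equation}\label{ratesN}
k\to k+1:\quad\frac{k(k-\lambda)}{\lambda(1-t)},\qquad\qquad k\to k-1:\quad\frac{k^2}{\lambda t(1-t)} .
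\end{equation}
Then
\begin{equation}\label{FK}
q_1(t_0)=\E\exp\Big(-n\int_{t_0}^1X_t\,\frac{dt}t\Big).
\end{equation}
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\lambda$, $N$ and $t_0$. With $\mathcal L_t$ the generator of (\ref{ratesN}), the system (\ref{ode}) reads
\begin{equation}\label{back}
q_k'+(\mathcal L_tq)_k-\frac{nk}t\,q_k=0 .
\end{equation}
Introduce
$$
H_k(t)=\sum_{j=0}^{k-1}\frac{j!}{(1-\lambda)_j}\,t^{-j}.
$$
Then $\mathcal L_tH=0$ and $\partial_tH_k\le0$. So $H_{X_t}(t)$, stopped when $X$ reaches a level $M$, is a supermartingale with initial value $1$. Since $H_M\ge M$, the process does not explode, and Fatou's lemma gives $\E H_{X_t}(t)\le1$.

We have $j!/(1-\lambda)_j\ge\max(1,c(j+1)^\lambda)$ for some $c>0$. Keeping only the last term of $H_k$, or only the terms with $j\ge(k-1)/2$, shows that for $k\ge1$
\begin{equation}\label{Hlow}
H_k(t)\ge t^{-(k-1)},\qquad H_k(t)\ge c'k^{1+\lambda}t^{-(k-1)/2}.
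\end{equation}

We now bound $q_k$. The PDF (\ref{palm}) is bounded. Because $\lambda<1$, the map $w\mapsto(1-wy)^{-\lambda}$ is continuous from the closed unit disc to $L^1$ of the circle. Hence $\Psi$ extends continuously to $|w|,|t|\le1$, with $\Psi(1,1)=1$.

For $0<t<1$ the point $w=(t-\xi)/(1-\xi)$ lies in the open unit disc whenever ${\rm Re}\,\xi<(1+t)/2$. This includes the closed disc $|\xi|\le\sqrt t$. Put
$$
\epsilon(t)=\frac1{2\pi}\int_0^{2\pi}|\Psi(w,t)-1|\,d\vartheta,\qquad\xi=\sqrt t\,e^{i\vartheta}.
$$
This function is bounded. For each $0<\vartheta<2\pi$ we have $w\to1$ as $t\to1$, so $\epsilon(t)\to0$. Apply Cauchy's estimate to $\Phi-(1-\xi)^\lambda$, and use $|(-\lambda)_k/k!|\ge ck^{-1-\lambda}$. For $t_0\le t<1$ and $k\ge1$ this gives
\begin{equation}\label{qbound}
|q_k(t)-1|\le C\epsilon(t)\,k^{1+\lambda}t^{-k/2}\le C'\epsilon(t)H_k(t).
\end{equation}

Fix $t_1\in(t_0,1)$, and let $D_t=\exp(-n\int_{t_0}^tX_{t'}\,dt'/t')$. By (\ref{back}), the process $D_t\,q_{X_t}(t)$, stopped at time $t_1$ or on reaching level $M$, is a bounded martingale. By the supermartingale property of $H$, the paths which reach $M$ contribute at most
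$$
\sup_{t_0\le t\le t_1}\frac{|q_M(t)|}{H_M(t)}
$$
to its mean. This tends to $0$ as $M\to\infty$, by the first inequalities in (\ref{Hlow}) and (\ref{qbound}). On the remaining paths dominated convergence applies, by (\ref{qbound}). Hence
$$
q_1(t_0)=\E\big[D_{t_1}q_{X_{t_1}}(t_1)\big]=\E D_{t_1}+O(\epsilon(t_1)).
$$
Letting $t_1\to1$ gives (\ref{FK}).
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S3}
In this section $0<\lambda<1$, unless stated otherwise.

\subsection{Proof of Theorem \ref{T2}}
Fix $z>0$, and take $t_0=e^{-z/N}$ in Proposition \ref{P4}. Change time by $1-t(s)=(1-t_0)e^{-\lambda s}$, and write $K^{(N)}_s=X_{t(s)}$. This process jumps up at rate $k(k-\lambda)$ and down at rate $k^2/t(s)$. The formula (\ref{FK}) becomes
$$
q_1(t_0)=\E\exp\Big(-n(1-t_0)\int_0^\infty\lambda e^{-\lambda s}K_s^{(N)}\frac{ds}{t(s)}\Big).
$$

The rates of $K^{(N)}$ are those of (\ref{rates}), together with extra downward jumps at rate at most $k^2(1/t_0-1)$. Couple $K^{(N)}$ and $K$ so that they agree until the first extra jump. Given $K$, such a jump occurs with probability at most $(1/t_0-1)\int_0^\infty K_s^2\,ds$. This tends to $0$ almost surely, because $K$ is absorbed after finitely many jumps. Also $n(1-t_0)\to z$, and $t(s)\to1$ uniformly. Therefore
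$$
\lim_{N\to\infty}q_1(e^{-z/N})=\E e^{-zA}.
$$

By (\ref{q1}) and (\ref{muN}), $q_1(e^{-z/N})=N(e^{z/N}-1)\int_{(0,\infty)}e^{-z\tau}\mu_N(d\tau)$. Hence
$$
\lim_{N\to\infty}\int_{(0,\infty)}e^{-z\tau}\mu_N(d\tau)=\frac{\E e^{-zA}}z=\int_0^\infty e^{-z\tau}\,\PP(A\le\tau)\,d\tau .
$$
The measures $\mu_N$ are positive and even, with no mass at $0$. By the continuity theorem for Laplace transforms, they converge vaguely to $\PP(A\le|\tau|)\,d\tau$. Proposition \ref{P1} completes the proof.\qed

\subsection{The PDF of $A$ as a hitting probability}
Let $(J_s)_{s\ge0}$ be the Markov process on $\{1,2,\dots\}$ with jump rates
\begin{equation}\label{ratesJ}
k\to k+1:\quad(k+1)(k-\lambda),\qquad\qquad k\to k-1:\quad k(k-1).
\end{equation}
Its drift is $(2-\lambda)k-\lambda$, so it does not explode. Let $B_s=\lambda\int_0^se^{-\lambda u}J_u\,du$. For $\tau\ge0$ let $\sigma=\inf\{s:B_s\ge\tau\}$, and define
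\begin{equation}\label{phi}
\varphi_k(\tau)=\PP\big(\sigma<\infty,\ J_\sigma=1\,\big|\,J_0=k\big).
\end{equation}

\begin{proposition}\label{P5}
The variable $A$ has PDF $\varphi_1(\tau)/\lambda$, and $\E A=1/2$.
\end{proposition}

\begin{proof}
Consider a path on $[0,s]$ from $1$ to $k\ge1$ which avoids $0$. The rate of a jump $i\to i\pm1$ in (\ref{ratesJ}) is $(i\pm1)/i$ times its rate in (\ref{rates}), and along the path these factors multiply to $k$. The total jump rate from $i$ is $2i^2-\lambda i$ for $K$, and $2i^2-\lambda i-\lambda$ for $J$. So the weight of the path under $K$ is $e^{-\lambda s}/k$ times its weight under $J$. In particular $\E K_s=e^{-\lambda s}$, which gives $\E A=1/2$.

The process $K$ is absorbed almost surely, and absorption takes place from state $1$ at rate $1$. Let $A_s$ be the integral (\ref{A}) restricted to $[0,s]$, and let $J_0=1$. For bounded measurable $g$,
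\begin{align*}
\E g(A)&=\int_0^\infty\E\big[g(A_s);K_s=1\big]\,ds=\E\int_0^\infty g(B_s)\mathbf 1_{J_s=1}\,e^{-\lambda s}\,ds\\
&=\frac1\lambda\,\E\int_0^\infty g(B_s)\mathbf 1_{J_s=1}\,dB_s=\frac1\lambda\int_0^\infty g(\tau)\varphi_1(\tau)\,d\tau .\qedhere
\end{align*}
\end{proof}

In this calculation the factor $e^{-\lambda s}$ from the change of measure is exactly the discount in (\ref{A}). As a result $\varphi_1$ is a hitting probability without killing, which the next proof requires.

\begin{proposition}\label{P6}
The function $\varphi_1$ is absolutely continuous and nonincreasing on $[0,\infty)$, with $\varphi_1(0)=1$.
\end{proposition}

\begin{proof}
Put $Y_s=e^{\lambda s}(\tau-B_s)$. Between jumps of $J$ we have $dY/ds=\lambda(Y-J)$. So $(Y,J)$ is a time homogeneous Markov process, and $\sigma$ is the time at which $Y$ reaches $0$. Call the event in (\ref{phi}) \emph{success}. By the Markov property its conditional probability at time $s$ is
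$$
M_s=\varphi_{J_{s\wedge\sigma}}(Y_{s\wedge\sigma}),
$$
where $\varphi_1(0)=1$ and $\varphi_k(0)=0$ for $k\ge2$. Thus $M$ is a bounded martingale, and it converges almost surely to the indicator of success.

\smallskip
\emph{Regularity.} Let $\omega_k>0$ be the total jump rate from $k$, and let $y(s)=k+(\tau-k)e^{\lambda s}$. Conditioning on the first jump gives, as long as $y(s)\ge0$,
\begin{equation}\label{first}
\varphi_k(\tau)=e^{-\omega_ks}\varphi_k(y(s))+\int_0^se^{-\omega_ku}G_k(y(u))\,du,
\end{equation}
where $G_k=k(k-1)\varphi_{k-1}+(k+1)(k-\lambda)\varphi_{k+1}$ is bounded. So $\varphi_k$ is locally Lipschitz on $[0,k)$ and on $(k,\infty)$.

For $k=1$ we have $\omega_1=2(1-\lambda)$ and $G_1=\omega_1\varphi_2$, and $\varphi_2$ is continuous at $1$. Letting $\tau\to1$ and then $s\to\infty$ in (\ref{first}) shows that $\varphi_1(\tau)\to\varphi_2(1)=\varphi_1(1)$. So $\varphi_1$ is continuous. Once it is known to be monotone, it is also absolutely continuous.

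\smallskip
\emph{Paths as curves.} Start from $(\tau,1)$ with $\tau>0$, $\tau\ne1$. Then $Y$ is strictly monotone between jumps, so almost surely no jump occurs at an integer value of $Y$, and the process never visits a point $(k,k)$. By the regularity just proved, $M$ is continuous between jumps. Its left limit at a jump is the value of $\varphi$ at the point from which the jump is made.

Draw the path up to time $\sigma$ in the quadrant $\{Y\ge0,\ J\ge1\}$, filling in each jump by a vertical segment of length one. This gives a continuous curve. At every point $(y,k)$ of the curve with $k$ an integer, $\varphi_k(y)$ is a value or a left limit of $M$.

\smallskip
\emph{Monotonicity.} Suppose that $\tau_1<\tau_2$ and $\varphi_1(\tau_1)<\varphi_1(\tau_2)$. By continuity we may assume that $\tau_1,\tau_2\notin\{0,1\}$, and that $\tau_1$ is not one of the at most countably many atoms of $B_\infty$ given $J_0=1$. Choose $c_1,c_2$ with
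$$
\varphi_1(\tau_1)<c_1<c_2<\varphi_1(\tau_2).
$$

Start from $(\tau_2,1)$. If $M$ fell below $c_2$ almost surely, optional stopping would give $\varphi_1(\tau_2)\le c_2$. So with positive probability $M_s\ge c_2$ for all $s$. On this event the limit of $M$ is $1$, and the path succeeds. Hence there is a curve $\Gamma_2$ from $(\tau_2,1)$ to the corner $(0,1)$, with $\varphi\ge c_2$ at all its points of integer height.

In the same way there is a curve $\Gamma_1$ from $(\tau_1,1)$ which does not succeed, with $\varphi\le c_1$ at all its points of integer height. Either $\Gamma_1$ ends at $(0,k)$ for some $k\ge2$, or $\sigma=\infty$. In the second case $B_\infty\le\tau_1$, and equality has probability zero. We may therefore suppose that $Y_s\ge e^{\lambda s}(\tau_1-B_\infty)\to\infty$.

The quadrant with a point added at infinity is a closed topological disc. Around its boundary the points
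$$
(0,k),\quad(0,1),\quad(\tau_1,1),\quad(\tau_2,1),\quad\infty
$$
occur in this order. The endpoints of $\Gamma_1$ thus separate those of $\Gamma_2$, so the two curves meet. If they meet at a noninteger height, they share a whole vertical segment, including its endpoints. In either case they share a point of integer height. At that point $c_2\le\varphi\le c_1$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T1} and Corollary \ref{C1}}
For $\beta=2$, (\ref{main}) with $T=1$ is the classical sine kernel formula. Let $\beta<2$. By Propositions \ref{P5} and \ref{P6}, $\varphi_1$ is integrable, absolutely continuous and nonincreasing, with $\varphi_1(0)=1$. So $\varphi_1(\tau)=\PP(T>\tau)$ for a positive random variable $T$ which has a PDF. By Proposition \ref{P5},
$$
\E T=\int_0^\infty\varphi_1(\tau)\,d\tau=\lambda,\qquad\E T^2=2\int_0^\infty\tau\varphi_1(\tau)\,d\tau=2\lambda\,\E A=\lambda .
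$$
Theorem \ref{T2} now gives
$$
S(\tau)=\frac1\lambda\int_0^{|\tau|}\PP(T>u)\,du=\frac1\lambda\,\E\min(|\tau|,T)=1-\frac1\lambda\,\E(T-|\tau|)_+ .
$$
The function $S-1$ is integrable, and it is the Fourier transform of $\rho_2-1$. The inverse transform of $(T-|\tau|)_+$ is $(\sin\pi rT/\pi r)^2$. This proves (\ref{main}).

For $\beta\le2$, the inequality $\rho_2\le1$ and parts (1) and (2) of Corollary \ref{C1} are read off from (\ref{main}). The inequality is strict for $\beta<2$ because $T$ has a PDF. For $\beta>2$, (\ref{assiotis}) gives $\rho_2(r)>1$ at all large integers $r$.

For part (3), we have $\Sigma^2_\beta(L)=L-\int_0^L\int_0^L(1-\rho_2(r-r'))\,dr\,dr'$, whose second derivative is $-2(1-\rho_2(L))\le0$. Inserting (\ref{main}), using $L=\lambda^{-1}\E(LT)$, and rescaling $r,r'$ by $T$ gives $\Sigma^2_\beta(L)=\lambda^{-1}\E\,\Sigma_2^2(LT)$.\qed

\section{The expansion (\ref{series})}\label{S4}
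We return to general $\beta>0$. For a square $(i,j)$ in the diagram of a partition $\kappa$, let $a$ and $l$ denote its arm and leg lengths. For $|\kappa|=m$ put
$$
W_\alpha(\kappa)=\alpha m\,\frac{\prod_{(i,j)\in\kappa,\,(i,j)\ne(1,1)}\big(\alpha(j-1)-(i-1)\big)^2}{\prod_{(i,j)\in\kappa}(\alpha a+l+1)(\alpha a+l+\alpha)} .
$$
The expansion of a power sum in Jack polynomials, together with their orthogonality \cite[Ch.~VI.10]{Ma95}, gives the following known formula; see \cite{JM15}. The weights $W_\alpha(\kappa)$ with $|\kappa|=m$ sum to one, and for $1\le m\le N$
\begin{equation}\label{JM}
\frac{c_N(m)}N=\frac{m}{\lambda N}\,F_m\Big(\frac mN;\alpha\Big),\qquad F_m(\tau;\alpha)=\sum_{|\kappa|=m}W_\alpha(\kappa)\prod_{(i,j)\in\kappa}\Big(1-\frac{(\alpha-1)\tau}{m+(\alpha j-i)\tau}\Big).
\end{equation}

\begin{proposition}\label{P7}
As $m\to\infty$, locally uniformly in the complex disc $|\tau|<\min(1,\lambda)$,
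$$
F_m(\tau;\alpha)\to f(\tau;\alpha):=\sum_{j=0}^\infty p_j(\lambda)(\tau/\lambda)^j .
$$
\end{proposition}

\begin{proof}
We have $|\alpha j-i|\le m\max(1,\alpha)$. So for $|\tau|\le(1-\varepsilon)\min(1,\lambda)$, each denominator in (\ref{JM}) has modulus at least $\varepsilon m$, and $|F_m|\le e^{|\alpha-1|/\varepsilon}$. It is therefore enough to prove that each Taylor coefficient converges.

Suppose first that $\lambda$ is not an integer, and write $q_k=\sum_mq_{k,m}t^m$. For $k\ge1$, the coefficient of $t^m$ in (\ref{ode}) is
$$
\Big(\lambda n+k-\frac{\lambda m}k\Big)q_{k,m}=kq_{k-1,m}+(k-\lambda)q_{k+1,m-1}+\Big(\lambda n+\lambda-k-\frac{\lambda(m-1)}k\Big)q_{k,m-1}.
$$
Use induction on $m$, and then on $k$. This shows that for $k\ge1$ each $q_{k,m}$ is, for large $n$, a rational function of $n$ which vanishes at infinity. So we may expand $q_k=\sum_{j\ge0}R_{k,j}(t)(\lambda n)^{-j}$, coefficient by coefficient in $t$. Here $R_{0,0}=1$, and $R_{k,0}=R_{0,k}=0$ for $k\ge1$. In terms of $v=1/(1-t)$, the system (\ref{ode}) gives
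$$
R_{k,j+1}=(v-1)(k-\lambda)(R_{k+1,j}-R_{k,j})+vk(R_{k-1,j}-R_{k,j})+\frac\lambda k\,v(v-1)\,\partial_vR_{k,j}.
$$
Thus $R_{k,j}$ is a polynomial in $v$ and $\lambda$, of degree at most $j$ in $v$. By (\ref{arec}), its coefficient of $v^j$ is $a_{k,j}$.

By (\ref{q1}), $c_N(m)/N$ is the coefficient of $t^{m-1}$ in $vq_1$. The coefficient of $t^{m-1}$ in $v^{j+1}$ is $\binom{m-1+j}j$. Re-expand the powers of $1/n=1/(N-1)$ in $1/N$. We find that the coefficient of $N^{-j}$ in $c_N(m)/N$ is a polynomial in $m$ of degree at most $j$. Its coefficients are Laurent polynomials in $\lambda$, and its coefficient of $m^j$ is $a_{1,j}/(j!\,\lambda^j)$. Since (\ref{JM}) is continuous in $\lambda$, this statement also holds for integer $\lambda$.

By (\ref{JM}), the coefficient of $N^{-j-1}$ in $c_N(m)/N$ is $m^{j+1}/\lambda$ times the coefficient of $\tau^j$ in $F_m$. The latter therefore tends to $a_{1,j+1}/((j+1)!\,\lambda^j)=p_j(\lambda)/\lambda^j$.
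\end{proof}

We can now prove Theorem \ref{T3}. By (\ref{JM}) and Proposition \ref{P7}, the measures $\mu_N$ converge vaguely on $|\tau|<\min(1,\lambda)$ to $(|\tau|/\lambda)f(|\tau|;\alpha)\,d\tau$. Proposition \ref{P1} then gives (\ref{series}).

By induction on $j$ in (\ref{arec}), $a_{k,j}$ has degree at most $j-2$ in $\lambda$ for $k\ge2$, while $a_{1,j}$ has leading term $j!\,\lambda^{j-1}$. So $p_j$ is monic of degree $j$.

Finally, conjugation $\kappa\mapsto\kappa'$ exchanges $i$ with $j$, and arms with legs. It follows that $W_{1/\alpha}(\kappa')=W_\alpha(\kappa)$, and hence that $F_m(\tau;\alpha)=F_m(-\alpha\tau;1/\alpha)$. Letting $m\to\infty$ and comparing coefficients gives $p_j(\lambda)=(-\lambda)^jp_j(1/\lambda)$.\qed

\begin{remark}
1.~The recurrence (\ref{arec}) gives
$$
p_1=\lambda-1,\qquad p_2=(\lambda-1)^2,\qquad p_3=(\lambda-1)\big(\lambda^2-\tfrac{11}6\lambda+1\big),
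$$
in agreement with \cite{FJM01}.\\
2.~For $\beta>2$ we have $p_1>0$, so $S$ is strictly convex for small $\tau>0$. Thus part (2) of Corollary \ref{C1} also holds only for $\beta\le2$.\\
3.~It was observed in \cite{FJM01} that the polynomials computed there have all their zeros on the unit circle. We have not proved this for general $j$.
\end{remark}

\end{document}
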